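# How many hyperkähler metrics lie over an Einstein–Weyl space?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunajski and Tod described the Einstein–Weyl three-spaces that are quotients of hyperkähler four-manifolds by homotheties, and asked for a local obstruction to being such a quotient. In positive definite signature we give a complete set of curvature obstructions. We also prove a sharp uniqueness theorem. Apart from constant curvature spaces and Ward's axially symmetric spaces, an Einstein–Weyl space is such a quotient in at most two ways. We determine what happens in the exceptional cases.

## 1. Introduction

Throughout, $B$ is a connected, oriented, real-analytic three-manifold with a positive definite conformal structure and an Einstein–Weyl connection $D$.

A **lift** of $B$ is a hyperkähler four-manifold $(M,g)$ with a nowhere vanishing homothety $K$, together with an identification of the Jones–Tod quotient $M/K$ [JT] with $B$. (A conformal Killing field of a non-flat hyperkähler metric is always a homothety [DT, §2].) We exclude triholomorphic Killing fields, whose quotients are flat.

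A *lift at $x$* is a germ of a lift. We identify lifts that differ by an isomorphism over $B$, by constant rescalings of $g$ or $K$, or by a rotation of the Kähler forms. A lift is **Toda** if $K$ is Killing, and **hyperCR** if $K$ is triholomorphic.

### Previous results

* Dunajski and Tod [DT] reduced lifts to a single second order PDE; see also [BFKN]. They showed that the quotient has a shear-free geodesic congruence with proportional twist and divergence. They noted that there is "no a priori way of telling" whether a given space has such a congruence, and asked for a local obstruction.
* Calderbank and Pedersen [CP] proved that such a congruence is also sufficient for a lift.
* For Toda lifts, Calderbank [C] found a linear system and curvature obstructions. He showed that the non-flat spaces with two Toda lifts are Ward's spaces, built from axially symmetric harmonic functions. Accordingly, we call $B$ a **Ward space** if some open subset has two Toda lifts.
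* HyperCR lifts were characterised by Gauduchon and Tod [GT]. The spaces that are both Toda and hyperCR were classified in [CT].

To my knowledge, neither an obstruction nor a bound on the number of lifts was known for general homotheties.

### Notation

Components are taken in oriented conformal frames $e_a$, with dual coframes $e^a$. A quantity has weight $w$ if it is multiplied by $\lambda^w$ when the coframe is multiplied by $\lambda$. Vectors are identified with imaginary quaternions.

The Einstein–Weyl condition says that the curvature acts on vectors of weight $w$ by
$$R_{X,Y}V=2w\langle f,N\rangle V+(-sN+f\times N)\times V,\qquad N=X\times Y. \tag{1}$$
Here $6s$ is the scalar curvature and $2{*f}$ is the Faraday form. Put $\Phi=s+f$. The Bianchi identity is
$$\mathcal D\Phi:=\sum e_aD_a\Phi=Ds-\operatorname{div}f+\operatorname{curl}f=0. \tag{2}$$
We have $f\equiv0$ exactly when $D$ comes locally from a metric of constant curvature.

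Let $W_{a,b}$ be the quotient of flat $\mathbb C^2\setminus0$ by
$$K=x\cdot\partial_x+a\,\partial_{\arg z_1}+b\,\partial_{\arg z_2}.$$
Such quotients were studied in [PT, CP]. Each has two flat lifts, the Euclidean metric $g_0$ and its inversion $|x|^{-4}g_0$.

### New results

**Theorem 1.** *Suppose $f\not\equiv0$ and $B$ has more than two lifts at $x$. Then $B$ is a Ward space, and one of the following holds.*

*(a) All lifts at $x$ are Toda.*

*(b) The germ $(B,x)$ is isomorphic to a germ of $W_{a,0}$ for some $a>0$, and its only non-Toda lifts are the two flat ones.*

*Every $W_{a,0}$ with $a>0$ is a Ward space. Among spaces that are not Ward spaces, each of the numbers $0,1,2$ of lifts occurs.*

The constant curvature case is elementary (§4). It follows that **every** Einstein–Weyl germ has at most two lifts for which $K$ is not Killing.

To state the obstructions, let $q=\sigma+u$ be a variable unit quaternion with real part $\sigma$. Let $r>0$ be a variable of weight $-1$. Split
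$$\Phi\bar q-r^2q=P+p$$
into its real part $P$ and imaginary part $p$. Let $\delta$ be the derivation that acts as $D$ on tensors on $B$ and satisfies
$$\delta_Xq=r(u\times X)q,\qquad \delta_Xr=\langle p,X\rangle .$$
The tensors $P^{(k)}=\delta^kP$ are universal polynomials in $q,r,\Phi,\dots,D^k\Phi$. The first two are
$$P=\sigma(s-r^2)+\langle f,u\rangle,\qquad P^{(1)}_X=\langle D_X\Phi,q\rangle-r\langle u\times p+2\sigma p,X\rangle .$$

**Theorem 2.**

1. *Lifts at $x$ correspond bijectively to the common zeros $(q,r)\in S^3\times\mathbb R_+$ of all the $P^{(k)}$ at $x$.*
2. *There is a universal integer $k_0$ such that, for every $B$ and all $x$ in a dense open subset of $B$, the equations with $k\le k_0$ suffice.*
3. *For $(\Phi,D\Phi)(x)$ outside a nowhere dense set, the four equations $P=P^{(1)}=0$ have finitely many solutions, all nondegenerate. A nondegenerate solution comes from a lift if and only if $P^{(2)}$ vanishes along its continuation near $x$.*
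4. *The values of $(\Phi,D\Phi,D^2\Phi)$ on Einstein–Weyl spaces fill a space $\mathbb R^{24}$. Those at points with a lift lie in an algebraic subset of codimension at least $5$. In contrast, there is no nontrivial polynomial obstruction in $(\Phi,D\Phi)$ alone.*

This answers the question of [DT] in positive definite signature. The value of $k_0$ given by the proof is very large, and we do not claim it is optimal.

## 2. Lifts as a quaternionic system

Let $q=\sigma+u$ be a unit quaternion field of weight $0$, and let $r>0$ have weight $-1$. Consider the equations
$$D_Xq=r(u\times X)q, \tag{3}$$
$$\Phi=(Dr)\,q+r^2q^2. \tag{4}$$
Put $A(X)=r(u\times X-\sigma X)$. Equation (3) says that $\sigma$ is constant and
$$D_Xu=A(X)\times u=r\big(|u|^2X-\langle u,X\rangle u+\sigma\,u\times X\big).$$

**Lemma 3.** *Assume (3). Put $p=Dr$ and $\Phi'=s'+f'=pq+r^2q^2$. Then*
$$\operatorname{curl}(ru)+\sigma p=f', \tag{5}$$
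$$d^DA(X,Y)-A(X)\times A(Y)+\langle p,N\rangle u=-s'N+f'\times N, \tag{6}$$
$$(\mathcal D\Phi')\,\bar q=\mathcal Dp+2rf'. \tag{7}$$

*Proof.* We have
$$s'=-\langle p,u\rangle+r^2(\sigma^2-|u|^2),\qquad f'=\sigma p+p\times u+2\sigma r^2u.$$
Since $\operatorname{curl}u=2\sigma ru$, (5) follows.

The terms containing $p$ on the left of (6) are
$$\sigma\,p\times N-u\times(p\times N)+\langle p,N\rangle u=\langle p,u\rangle N+(\sigma p+p\times u)\times N.$$
The remaining terms are
$$r^2\big[2|u|^2N+u\times(u\times N)+\sigma u\times N\big]-r^2\big[\langle u,N\rangle u-\sigma u\times N+\sigma^2N\big].$$
These equal $r^2[(|u|^2-\sigma^2)N+2\sigma u\times N]$, which proves (6).

For (7), use $q^2=2\sigma q-1$ to get
$$(D_a\Phi')\bar q=D_ap+2rp_aq+r(p+2\sigma r^2)(u\times e_a).$$
Multiply on the left by $e_a$ and sum, using $\sum e_a(u\times e_a)=2u$ and $\sum e_a\,p\,(u\times e_a)=2\langle p,u\rangle$. ∎

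The next statement is the correspondence of [DT, CP] in the form we need.

**Proposition 4.** *Lifts correspond bijectively to solutions $(q,r)$ of (3) and (4). Toda lifts are those with $\sigma=0$, and hyperCR lifts those with $u=0$.*

*Proof.* Given a lift, let $\Sigma$ be the $\mathbb R^3$-valued form of Kähler forms. Put $e=\iota_K\Sigma$, $r=|K|^{-2}$ and $\theta=r\,g(K,\cdot)$. Then
$$g=r|e|^2+r^{-1}\theta^2,\qquad \Sigma=\theta\wedge e+r\,{*e},\qquad *e=(e^2\wedge e^3,\ e^3\wedge e^1,\ e^1\wedge e^2). \tag{8}$$
Since $K$ is a homothety, $\mathcal L_K\Sigma=\Lambda\Sigma$ for a constant nonzero matrix $\Lambda=2\sigma+u\times$. Normalise $K$ so that $e$ is positively oriented on $B$ and $\sigma^2+|u|^2=1$. The vertical and horizontal parts of $d\Sigma=0$ are
$$de=\Lambda\Sigma,\qquad d\theta=*\big(2r^2\langle u,e\rangle-dr-2\sigma r\theta\big). \tag{9}$$

Define the matrix-valued form
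$$\Gamma=2\big(r\langle u,e\rangle-\sigma\theta\big)+(A-\theta u)\times .$$
Then $\Gamma(K)=-\Lambda$ and $\Gamma\wedge e=-\Lambda\Sigma$, so $de+\Gamma\wedge e=0$. Thus $\Gamma$ is the connection form, in the coframe $e$, of a Weyl connection $D$ on $B$. The second equation in (9) becomes
$$d\theta=-{*Dr}. \tag{10}$$
In the gauge $r=1$, that is, for the metric $|K|^{-2}g$, this is the Jones–Tod formula for the quotient connection.

The components of $u$ are constant, so $Du=A\times u$, which is (3). By (5), (6) and (10), the curvature $d^D\Gamma-\Gamma\wedge\Gamma$ is (1) with $\Phi'$ in place of $\Phi$. This gives (4).

Conversely, assume (3) and (4). By (2) and (7), $\operatorname{div}Dr=0$. So (10) has a local solution $\theta=dt+\theta_0$ on $B\times\mathbb R$, unique up to gauge. The same curvature computation shows that $D-\Gamma$ is flat on the pull-back of $TB$.

Choose a parallel oriented conformal coframe $e$; it is unique up to a constant rotation and scaling. In this coframe $u$ is constant and (9) holds. Hence the forms $\Sigma$ in (8) are closed, and $g$ is hyperkähler with homothety $\partial_t$. The two constructions are mutually inverse. ∎

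Equations (3) and (4) determine $Dq$ and $Dr$. So a lift is determined by the value of $(q,r)$ at one point.

By a **congruence** we mean a shear-free geodesic congruence, that is, a unit field $\chi$ of weight $0$ with
$$D_X\chi=\tau\,(X-\langle X,\chi\rangle\chi)+\kappa\,\chi\times X.$$
Its *expansion* is $\rho=\tau+i\kappa$. The expansion of $-\chi$ is $-\bar\rho$.

If $u\ne0$, equation (3) says that $\chi=u/|u|$ is a congruence with $\rho=r(|u|+i\sigma)$. In this case (4) follows from (3). Indeed, by (6) and the Ricci identity for $u$, the map $N\mapsto(s'-s)N-(f'-f)\times N$ has image in $\mathbb Ru$. A nonzero map of this form has rank at least two. So:

> Lifts that are not hyperCR are exactly the congruences with $\tau>0$ and $\arg\rho$ constant.

If $u=0$, then (6) shows that $D-A\times$ is flat. Its parallel unit sections are congruences with $\rho=i\sigma r$.

## 3. Proof of Theorem 2

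**Part 1.** The rules for $\delta$ define a horizontal distribution on the bundle over $B$ with fibre $S^3\times\mathbb R_+$. By Proposition 4, lifts are its horizontal sections on which $P=0$. All the $P^{(k)}$ vanish on such a section.

Conversely, let $\mathcal N$ be the common zero set of the $P^{(k)}$. By analyticity it is invariant under the flows of horizontal lifts of analytic vector fields.

The proof of Lemma 3 uses only the Leibniz rule. It therefore holds with $\delta$ in place of $D$, and then $\Phi'=\Phi-Pq$. At points where $P=P^{(1)}=0$, equation (6) gives the Ricci identity for $u$. At such points (2) and (7) also give
$$\operatorname{div}p=0,\qquad \operatorname{curl}p=-2rf. \tag{11}$$
The second equation is the Ricci identity for $r$. So the curvature of the horizontal distribution vanishes on $\mathcal N$.

By the orbit theorem [S], the orbit of a point of $\mathcal N$ under the horizontal flows is an immersed submanifold. It lies in $\mathcal N$, and the horizontal distribution is tangent to it and involutive on it. Frobenius' theorem gives the required section.

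**Part 2.** We use a multiplicity argument that is standard in differential elimination. Work in an analytic frame on a ball, and let $\mathbb F$ be the field of fractions of its complex-valued analytic functions.

In $R=\mathbb F[\sigma,u_1,u_2,u_3,r]$, let $I_k$ be generated by $|q|^2-1$ and the components of $P,\dots,P^{(k)}$. These generators have degree at most $2k+3$, and $\delta I_k\subset I_{k+1}$. Put $I_\infty=\bigcup I_k$ and $k'=k+(2k+3)^5$.

Let $\mathfrak p$ be a minimal prime of $I_k$. By Bézout's inequality, $(R/I_k)_{\mathfrak p}$ has length at most $(2k+3)^5$. Suppose $I_{k'}\subset\mathfrak p$. Then two consecutive ideals $I_jR_{\mathfrak p}$ with $k\le j\le k'$ coincide. That ideal is $\delta$-stable, so $I_\infty\subset\mathfrak p$.

Passing from $k$ to $k'$ therefore lowers the dimension of $V(I_k)\setminus V(I_\infty)$, unless this set is already empty. Five steps from $k=0$ give a universal $k_0$ with $V(I_{k_0})=V(I_\infty)$.

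Since $R$ is Noetherian, $I_\infty=I_l$ for some $l$. Each generator of $I_l$ has a power in $I_{k_0}$ and has its $\delta$-derivatives in $I_l$. Off the zero set of a common denominator, these finitely many relations have analytic coefficients. There the equations of order at most $k_0$ imply all the others.

**Part 3.** Let $H$ be a harmonic polynomial on $\mathbb R^3$, homogeneous of degree $k$. Then
$$\Psi=\Big(H+\frac{x\times\nabla H}{k+1}\Big)q$$
satisfies $\sum e_a\partial_a\Psi=0$ and $\langle\Psi,q\rangle=H$. Also $P^{(k)}=\langle D^k\Phi,q\rangle+{}$terms of lower order. Hence:

$(\ast)$ For fixed $(q,r)$ and fixed lower derivatives, $P^{(k)}=0$ imposes at least $2k+1$ independent affine conditions on the values of $D^k\Phi$ allowed by the Bianchi and Ricci identities.

In particular, $(\Phi,D\Phi,q,r)\mapsto(P,P^{(1)})\in\mathbb R^4$ is a submersion. By Sard's theorem, all solutions $(q,r)$ are nondegenerate when $(\Phi,D\Phi)$ lies outside a nowhere dense semialgebraic set. They then form a discrete semialgebraic set, which is finite.

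A nondegenerate solution continues uniquely to a section near $x$, by the implicit function theorem. Differentiate $P=P^{(1)}=0$ along this section in a direction $X$. The result is
$$J\xi_X+(0,P^{(2)}_{X,\cdot})=0,$$
where $J$ is the invertible Jacobian in $(q,r)$ and $\xi_X$ is the vertical part of the derivative of the section. So the section is horizontal exactly when $P^{(2)}$ vanishes on it.

**Part 4.** We use Cartan's existence theorem [B, §§3.2, 4.4]. It applies to analytic structure equations whose tableau of free derivatives is involutive, and for which $d^2=0$ can be solved for the next derivatives. It says that every such formal solution at a point is attained by an analytic solution.

For (1) and (2), the free derivatives $D\Phi$ form a space of dimension $8$, with characters $(4,4,0)$. Since (2) can be solved for $D_3\Phi$, the admissible values of $D^2\Phi$ form an affine space of dimension $12=4+2\cdot4$. So the system is involutive, as Cartan showed [Ca], and the second jets fill a space of dimension $4+8+12=24$.

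By $(\ast)$, the jets for which $P=P^{(1)}=P^{(2)}=0$ has a solution form a semialgebraic set of dimension at most
$$24-(1+3+5)+4=19.$$
Its Zariski closure has the same dimension.

For the last assertion we prove the following.

$(\ast\ast)$ Every $(\Phi,D\Phi,q,r)$ satisfying (2) and $P=P^{(1)}=0$ is attained at a point of an Einstein–Weyl space with a lift.

Take the structure equations with functions $(q,r,p)$ and curvature $\Phi=pq+r^2q^2$, consisting of (1), (3) and
$$Dr=p,\qquad D_Xp=SX-r\,f\times X .$$
Here the free derivative $S$ is symmetric and trace-free, so the last equation is (11). Its tableau is that of the Laplace equation, which is involutive: the characters are $(3,2,0)$ and the prolongation has dimension $7$.

The Bianchi identity holds by (7). The Ricci identities for $q$ and $r$ hold by (6) and (11).

It remains to solve for $D^2p$. Its skew parts in the first two and in the last two indices are prescribed. They are compatible precisely when they give the same value of $\operatorname{div}\operatorname{curl}p$. By (1) and (11), both give $-2\langle f,p\rangle$. The trace condition is then met by adding a totally symmetric tensor. So every value of $(q,r,p,S)$ is attained. The data in $(\ast\ast)$ determine such a value by (11), which proves $(\ast\ast)$.

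At $\Phi=1$, $D\Phi=0$ we have $P=\sigma(1-r^2)$ and $P^{(1)}=2\sigma r(1+r^2)u$. The solution $(q,r)=(1,1)$ is nondegenerate, so it persists for all nearby $(\Phi,D\Phi)$. By $(\ast\ast)$, the first jets of spaces with a lift contain an open set. No nonzero polynomial vanishes on them. ∎

## 4. Pairs of lifts

Suppose first that $f\equiv0$. Then $Ds=0$. A lift with $\sigma\neq0$ has $r^2=s$ because $P=0$. So $p=0$, and (4) forces $u=0$. Thus there are at most two non-Toda lifts, namely $(q,r)=(\pm1,\sqrt s)$.

**Lemma 5.** *If $f\not\equiv0$ and $B$ has a hyperCR lift, then it has no other hyperCR lift (cf. [GT]) and at most one Toda lift.*

*Proof.* Put $\kappa=\sigma r\neq0$. Equation (4) reads $s=\kappa^2$, $f=D\kappa$. A second hyperCR lift would have $-\kappa$ in place of $\kappa$, which forces $f=0$.

For a Toda lift, $P=0$ gives $\langle f,\chi\rangle=0$. Differentiating gives $\langle D_Xf,\chi\rangle=-r\langle f,X\rangle$. For two Toda lifts it follows that
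$$\langle\operatorname{curl}f,\chi_1\times\chi_2\rangle=\langle D_{\chi_1}f,\chi_2\rangle-\langle D_{\chi_2}f,\chi_1\rangle=0.$$
But $\operatorname{curl}f=-Ds=-2\kappa f$. So $f$ is orthogonal to $\chi_1$, $\chi_2$ and $\chi_1\times\chi_2$. These form a basis on a dense set, so $f\equiv0$. ∎

**Lemma 6.** *If two distinct lifts have $r_2=kr_1$ with $k$ constant, then $\sigma_1+k\sigma_2=0$.*

*Proof.* Subtracting the two equations (4) gives
$$p_1(q_1-kq_2)=r_1^2(k^2q_2^2-q_1^2). \tag{12}$$
The left side is orthogonal to $q_1-kq_2$, because $p_1$ is imaginary. Using $q_j^2=2\sigma_jq_j-1$, we get
$$0=\langle k^2q_2^2-q_1^2,\ q_1-kq_2\rangle=-(\sigma_1+k\sigma_2)\,|q_1-kq_2|^2.$$
The last factor is nonzero because the lifts are distinct. ∎

We now examine the two flat lifts of $W_{a,b}$. Inversion reverses orientation and the dilation, and preserves the rotations. The Kähler forms of $|x|^{-4}g_0$ are the pull-backs of the oppositely oriented constant forms. Reading off $\Lambda$ gives, up to a common sign,
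$$\sigma_1=\frac1{\sqrt{1+(a+b)^2}},\qquad \sigma_2=\frac{-1}{\sqrt{1+(a-b)^2}}. \tag{13}$$
If $a+b\ne0$, the first lift has $\sigma\ne0$ and $u\neq0$, so $f\not\equiv0$.

Call two lifts a **balanced pair** if $r_1=r_2$ and $0<\sigma_1=-\sigma_2<1$.

**Lemma 7.** *A germ with a balanced pair is isomorphic to a germ of some $W_{a,0}$, $a>0$, with its two flat lifts.*

*Proof.* Equation (12), with $k=1$, expresses $p$ as a universal function of $(q_1,q_2,r)$. Then (4) does the same for $\Phi$.

So on the conformal frame bundle, the structure functions of the canonical coframe and the derivatives of $(q_1,q_2,r)$ are universal functions of $(q_1,q_2,r)$. By Cartan's uniqueness theorem [B, §3.1], the germ is determined by their value at one frame. Up to a change of frame, this value is determined by $\sigma_1\in(0,1)$ and $\langle\chi_1,\chi_2\rangle\in[-1,1]$.

On $W_{a,0}$ the two lifts have the same normalised $K$ and the same conformal metric, so $r_1=r_2$. By (13) they form a balanced pair, and every $\sigma_1\in(0,1)$ occurs.

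Up to fixed signs, $\chi_j=J_jK/|K|$. Here $J_1=(i,i)$, and $J_2$ is $(i,-i)$ conjugated by the reflection in $x^\perp$. On the $z_2$-axis $J_2K=J_1K$, while on the $z_1$-axis $J_2K=-J_1K$. By connectedness, $\langle\chi_1,\chi_2\rangle$ takes every value in $[-1,1]$. ∎

## 5. Divisors on the minitwistor space

Let $U\subset B$ be a small strictly convex ball, and let $Z$ be its space of oriented geodesics. We use the following standard facts [H; CP, §3].

* $Z$ is a simply connected complex surface. Reversing geodesics is an antiholomorphic involution $j$.
* The geodesics through $y\in U$ form a smooth rational curve $L_y$ with $L_y^2=2$. We call it a line.
* A congruence $\chi$ on $U$ is the same thing as a complex curve $C\subset Z$ meeting every line once, transversally. The curve of $-\chi$ is $\bar C=j(C)$.

The *degree* of a divisor is its intersection number with a line. The lines cover $Z$, so every irreducible curve has positive degree. The curves of degree one are exactly the congruences.

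We allow divisors with complex coefficients. For a combination $E=\sum c_iC_i$ of congruences, put
$$\varrho(E)=\sum c_i\rho_i .$$

Call a divisor **logarithmic** if it is the residue divisor of a closed meromorphic one-form with at most simple poles. Logarithmic divisors form a vector space, have degree zero, and include the principal divisors. An integral logarithmic divisor is principal: since $Z$ is simply connected, the periods of its form $\alpha$ lie in $2\pi i\mathbb Z$, and we take $\exp\int\alpha$.

The next lemma extends to complex coefficients the twistor interpretation of twist and divergence in [CP, §3].

**Lemma 8.** *Let $E=\sum c_iC_i$ be a combination of congruences.*

*(i) $E$ is logarithmic if and only if $\deg E=0$ and $\varrho(E)=0$.*

*(ii) If $\deg E=4$ and $\varrho(E)=0$, then $E+\operatorname{div}\omega$ is logarithmic for every nonzero meromorphic two-form $\omega$.*

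*Proof.* Work on the conformal frame bundle, which maps to $Z$ by taking the geodesic tangent to $e_3$. Write $De_b=\gamma e_b+\sum_a\omega_{ab}e_a$, and put
$$\varphi=e^1+ie^2,\qquad\psi=\omega_{13}+i\omega_{23},\qquad\varpi=\omega_{21},\qquad\Theta=\gamma+2i\varpi.$$
Identify vectors with one-forms. By (1), the structure equations are
$$\begin{aligned}
d\varphi&=-(\gamma+i\varpi)\wedge\varphi-\psi\wedge e^3,& de^3&=-\gamma\wedge e^3+\operatorname{Re}(\bar\psi\wedge\varphi),\\
d\psi&=-i\varpi\wedge\psi+(if-se^3)\wedge\varphi,& d\varpi&=\tfrac i2\bar\psi\wedge\psi-s\,e^1\wedge e^2+e^3\wedge f,
\end{aligned}$$
together with $d\gamma=2{*f}$. The forms $\varphi$ and $\psi$ span the pull-backs of the $(1,0)$-forms of $Z$, and
$$d(\varphi\wedge\psi)=-\Theta\wedge\varphi\wedge\psi. \tag{14}$$

Let $\chi$ be a congruence, and let $z=(\chi^1+i\chi^2)/(1+\chi^3)$ be its stereographic coordinate in the moving frame. Thus $z=0$ exactly over $C$. The congruence equation is
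$$dz=-i\varpi z-\tfrac12(\psi+z^2\bar\psi)+\tfrac12\rho\,(\varphi-z^2\bar\varphi-2ze^3).$$
Put $\mu=\rho\varphi-\psi$ and $\beta_\chi=\mu/(2z)$. This form descends to the sphere bundle and is smooth away from $z=0$. We have
$$\beta_\chi=\frac{dz}z+i\varpi+\rho e^3+\frac z2(\bar\psi+\rho\bar\varphi). \tag{15}$$
We claim that
$$2\,d\beta_\chi=d(\rho e^3)+i\,{*D\rho}+\tfrac12d\Theta. \tag{16}$$

Put $Y=D\rho-if$, $T=\rho^2+s$ and $Y_\pm=Y_1\pm iY_2$. Since $d\rho=D\rho+\rho\gamma$, the structure equations give
$$d\mu=-(i\varpi+\rho e^3)\wedge\mu+(Y+Te^3)\wedge\varphi .$$
The form $\mu$ vanishes on the submanifold $z=0$. So in a frame with $e_3=\chi$ we have $Y_3=-T$ and $Y_+=0$.

In a general frame this says that $Y+T\chi$ is a multiple of the null vector with $(+,-,3)$ components $(-z^2,1,-z)$. Hence
$$Y_3+T=-zY_-,\qquad Y_+=z(Y_3-T).$$
Using (15), we obtain
$$\begin{aligned}
2\,d\beta_\chi&=z^{-1}(Y+Te^3)\wedge\varphi+\tfrac12(\bar\psi+\rho\bar\varphi)\wedge\mu\\
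&=\big[Y\wedge e^3+i\,{*Y}-iT\,e^1\wedge e^2\big]+\big[\rho\operatorname{Re}(\bar\psi\wedge\varphi)-\tfrac12\bar\psi\wedge\psi+i\rho^2e^1\wedge e^2\big].
\end{aligned}$$
Substituting $Y$ and $T$ gives $d(\rho e^3)+i\,{*D\rho}+{*f}+i\,d\varpi$. This proves (16).

Now put $\beta=\sum c_i\beta_{\chi_i}$.

(i) Suppose $\deg E=0$ and $\varrho(E)=0$. Then $\beta$ is closed by (16), and it lies in the span of $\varphi$ and $\psi$. So it descends to a closed holomorphic form off the $C_i$. By (15), it has at most a simple pole along $C_i$, with residue $c_i$.

Conversely, let $\alpha$ be a closed form with simple poles and residue divisor $E$. Then $\deg E=0$. On a general line, $\beta$ is closed by (16), so $\alpha$ and $\beta$ restrict to meromorphic forms with the same simple poles and residues. They therefore agree on the line.

Thus $\beta-\alpha=k\varphi$ for some function $k$, and
$$2\,d(k\varphi)=d\big(\varrho(E)e^3\big)+i\,{*D\varrho(E)}.$$
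The coefficient of $\psi\wedge\bar\varphi$ is $0$ on the left and $\varrho(E)/2$ on the right. So $\varrho(E)=0$.

(ii) By (16), $\Theta-\beta$ is closed. Write it locally as $dG$. By (14), the form $\Omega=e^G\varphi\wedge\psi$ is closed. It descends to a local holomorphic two-form off the $C_i$, well defined up to a constant factor.

Hence $d\log(\omega/\Omega)$ is a globally defined closed form. By (15), it has at most simple poles and its residue divisor is $\operatorname{div}\omega+E$. ∎

To a lift that is not hyperCR, with curve $C$, attach the divisor
$$E=\varepsilon C+\bar\varepsilon\bar C,\qquad \varepsilon=1-i\sigma/|u|.$$
Since $\varepsilon\rho$ is real,
$$\deg E=2,\qquad\varrho(E)=0,\qquad \varrho(C-\bar C)=2\tau>0. \tag{17}$$
The lift is Toda exactly when $\varepsilon=1$. Otherwise $\varepsilon/\bar\varepsilon$ is not real. The divisors of distinct lifts have no common component.

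## 6. Proof of Theorem 1

**Proposition 9.** *Suppose $f\not\equiv0$ and $U$ carries at least three lifts. Then either all lifts on $U$ are Toda, or exactly two are not and these form a balanced pair.*

*Proof.* Let $\mathcal M$ be the field of meromorphic functions on $Z$. We use a theorem of Lvovski [L]: on a connected complex surface containing a smooth rational curve of positive self-intersection, this field is $\mathbb C$, $\mathbb C(h)$ or $\mathbb C(h_1,h_2)$.

**Case 1: $\mathcal M=\mathbb C$.** By Lemma 8, a hyperCR lift would give a nonzero principal divisor $C-\bar C$. Two Toda lifts would give a nonzero principal divisor $E_1-E_2$. So there is no hyperCR lift and at most one Toda lift.

Take three lifts, and closed forms $\alpha_1,\alpha_2$ with simple poles and residue divisors $E_1-E_3$ and $E_2-E_3$. They are independent over $\mathcal M=\mathbb C$. So $\omega=\alpha_1\wedge\alpha_2\ne0$, and every meromorphic one-form is a constant combination of $\alpha_1$ and $\alpha_2$.

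Lemma 8(ii), applied to $2E_3$, now gives
$$-\operatorname{div}\omega=\sum\lambda_iE_i,\qquad\sum\lambda_i=2.$$
The coefficients on the left are integers. They are at most $1$, because a wedge product of closed forms with simple poles has at most simple poles.

Integrality forces $\lambda_i=0$ for each non-Toda lift. So there is a single Toda lift with $\lambda_i=2$, a contradiction.

**Case 2: $\mathcal M=\mathbb C(h_1,h_2)$.** We first check that $\omega=dh_1\wedge dh_2\ne0$. Any two lines meet, so $h_1$ is nonconstant on a general line. On that line $h_1$ and $h_2$ satisfy a polynomial relation. If $\omega=0$, then $h_2$ is locally a function of $h_1$, and the relation holds on $Z$. This contradicts algebraic independence.

Every closed meromorphic one-form is therefore the pull-back of a closed rational form on $\mathbb C^2$. Such a form is $dg_0+\sum c_k\,dg_k/g_k$ with $g_k$ rational. Its residue divisor on $Z$ is $\sum c_k\operatorname{div}g_k$. So the imaginary part of a logarithmic divisor, taken coefficient by coefficient, is logarithmic.

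Apply this to $2E+\operatorname{div}\omega$ for a lift that is not hyperCR. We find that $(\operatorname{Im}\varepsilon)(C-\bar C)$ is logarithmic. By (17) and Lemma 8, $\varepsilon=1$.

So every lift is Toda or hyperCR. There are at least three, so by Lemma 5 all are Toda.

**Case 3: $\mathcal M=\mathbb C(h)$.** The fibres of $h$ are linearly equivalent effective divisors with no common components. Let $\mathcal F$ be their complex span. It contains all principal divisors and the residue divisors of all forms $g(h)\,dh$. The involution $j$ permutes the fibres, because $\overline{h\circ j}$ also generates $\mathcal M$.

We use two observations.

(A) *Modulo $\mathcal F$, the logarithmic divisors span a space of dimension at most one.* Indeed, suppose a closed form $\alpha$ has residue divisor outside $\mathcal F$. Then $\alpha\wedge dh\ne0$. Any closed meromorphic form is $g_1(h)\alpha+g_2(h)\,dh$, and closedness forces $g_1$ to be constant.

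(B) *If a closed form $\alpha$ has a simple pole along a curve not contained in a fibre, then so does $\alpha\wedge dh$.* This holds because $dh$ restricts nontrivially to that curve.

*Step 1: there is no hyperCR lift.* Suppose there is one, with a congruence $C_0$. Then $C_0-\bar C_0$ is the divisor of a function of $h$, so $C_0$ is a fibre. All fibres thus have degree one, and by Lemma 8 they are congruences with $\tau=0$.

Take two other lifts. They are not hyperCR, by Lemma 5, so their four curves are not fibres. Let $\alpha$ have residue divisor $E_1-E_2$, and put $\omega=\alpha\wedge dh$. By Lemma 8(ii) and (A),
$$2E_1+\operatorname{div}\omega-\lambda(E_1-E_2)\in\mathcal F$$
for some $\lambda$. By (B), the coefficients of the four curves give
$$(2-\lambda)\varepsilon_1=(2-\lambda)\bar\varepsilon_1=1,\qquad\lambda\varepsilon_2=\lambda\bar\varepsilon_2=1.$$
So both lifts are Toda, contradicting Lemma 5.

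*Step 2: the divisor of some Toda lift is a fibre.* Take three lifts. By (A), there is a nonzero triple $(\lambda_i)$ with
$$\sum\lambda_i=0,\qquad\sum\lambda_iE_i\in\mathcal F.$$
The antilinear involution induced by $j$ fixes each $E_i$ and preserves $\mathcal F$, so we may take the $\lambda_i$ real. After renumbering and changing the overall sign, $\lambda_3<0<\lambda_1$ and $\lambda_2\ge0$.

The support of $\sum\lambda_iE_i$ is a union of whole fibres. Within each of them, the coefficients are positive multiples of one another. The coefficients of $C_i$ and $\bar C_i$ have real part $\lambda_i$. By Lemma 8, all these fibres have the same $\varrho$.

It follows that the fibres through $C_3$ and $\bar C_3$ are supported in $C_3\cup\bar C_3$. If they were different, we would have $\varrho(C_3-\bar C_3)=0$, contrary to (17). So they coincide, and $\varepsilon_3/\bar\varepsilon_3>0$. Thus lift 3 is Toda, some multiple $mE_3$ is a fibre, and the common value of $\varrho$ is $0$.

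Let $F$ be the fibre through $C_1$. It is supported on the curves of lifts 1 and 2. We find an effective integral divisor $G$ on these curves with $\deg G=2$ and $\varrho(G)=0$.

* If $F$ contains a pair $C_i,\bar C_i$, then lift $i$ is Toda. Take $G=E_i$.
* Otherwise $\operatorname{Re}\varrho(F)=0$ forces $F=m_1C_1+m_2\bar C_2$ with $m_1,m_2>0$. Then $m_1\rho_1=m_2\bar\rho_2$. So $r_2=kr_1$ with $k=m_1/m_2$, and $\sigma_2=-\sigma_1$. Lemma 6 gives $\sigma_1(1-k)=0$. Take $G=E_1$ if $\sigma_1=0$, and $G=C_1+\bar C_2$ if $k=1$.

By Lemma 8, $G-E_3$ is the divisor of a function of $h$. Its polar divisor $E_3$ is therefore a sum of fibres, so $m=1$.

Thus all fibres have degree two, and every fibre made of congruences has $\varrho=0$.

*Step 3: each non-Toda lift belongs to a balanced pair.* Let $E=\varepsilon C+\bar\varepsilon\bar C$ be the divisor of a non-Toda lift. Neither $2C$ nor $C+\bar C$ is a fibre, since both have $\varrho\ne0$. So $E\notin\mathcal F$.

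Let $\alpha$ have residue divisor $E-E_3$. Then $\omega=\alpha\wedge dh\ne0$. The divisor $2E_3+\operatorname{div}\omega$ is integral and logarithmic, hence principal. Therefore $\operatorname{div}\omega\in\mathcal F$.

By (B), $C$ lies in a fibre $C+C'$. The curve $C'$ has degree one, so it is a congruence, and its expansion is $-\rho$. Then $\bar C'$ has expansion $\bar\rho$. It is a lift with the same $r$ and the opposite $\sigma$.

*Step 4: there is no third non-Toda lift.* Let $\tilde E$ be the divisor of any non-Toda lift. By Step 3, its curve lies in a fibre $\tilde C+\tilde C'$. In $\tilde E$, these two components have the unequal coefficients $\tilde\varepsilon$ and $0$.

By (A), $\tilde E-\lambda E\in\mathcal F$ for some $\lambda$. So this fibre must contain $C$ or $\bar C$, and it is $C+C'$ or $\bar C+\bar C'$. Since $\tilde\tau>0$, the curve $\tilde C$ is $C$ or $\bar C'$. ∎

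**The alternative (a) or (b).** Any finite set of lifts at $x$ is defined on a common ball $U$. So Proposition 9 and Lemma 7 give the alternative. In case (a), $B$ is a Ward space by definition.

**A space with a balanced pair is a Ward space.** This covers case (b) and every $W_{a,0}$ with $a>0$. (Compare the family of Toda structures on $S^3$ in [CP].)

The divisors $G=C_1+\bar C_2$ and $\bar G$ have degree two and $\varrho=0$. Choose $h$ with $\operatorname{div}h=G-\bar G$. Then $h\cdot\overline{h\circ j}$ is a nonzero real constant $c$.

On a general line $L_y$, the map $h$ has degree two. If $c<0$, it would intertwine two antipodal maps and so have odd degree, by Borsuk's theorem. Hence $c>0$, and there is a circle of $j$-invariant fibres.

Each of these fibres meets $L_y$ transversally in two antipodal points. Over a smaller ball about $y$, it therefore splits as $C+\bar C$. Lemma 8 on that ball gives $2i\kappa=\varrho(C+\bar C)=0$.

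The divergence $\tau$ is not identically zero, since a parallel unit field forces $\Phi=0$ by (1). So each of these fibres gives a Toda lift on a dense open subset of its ball. Different fibres give different lifts.

**The numbers 0, 1 and 2 occur.**

*No lift.* By Theorem 2(4), there is an Einstein–Weyl space whose second curvature jet at $x$ lies outside the algebraic subset. It has no lift at any point near $x$.

*One lift.* In the proof of $(\ast\ast)$, take $q=1$, $r=1$, $p=0$ and $S=\operatorname{diag}(5,5,-10)$ at $x$. This gives a space with a hyperCR lift, with $\Phi=1$ and $D_X\Phi=SX$ at $x$. In particular $f\not\equiv0$.

Any lift at $x$ satisfies $P=P^{(1)}=0$, that is,
$$\sigma(1-r^2)=0,\qquad Su+2\sigma r(1+r^2)u=0.$$
So $(S+4\sigma)u=0$. Since $|\sigma|\le1$, this gives $u=0$. By Lemma 5 there is exactly one lift at $x$, and the space is not a Ward space.

*Two lifts.* Take $W_{a,b}$ with $a,b>0$. By (13), its two flat lifts are non-Toda and do not form a balanced pair. By Proposition 9, they are its only lifts at every point. ∎
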